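\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{Ma}{Theorem M1}
\newtheorem*{Mb}{Theorem M2}
\newtheorem*{Mc}{Theorem M3}
\newtheorem*{Md}{Theorem M4}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\newcommand{\g}{\mathbf g}\newcommand{\D}{\mathbf D}\newcommand{\R}{\mathbf R}
\newcommand{\K}{\mathbf K}\newcommand{\M}{\mathcal M}
\newcommand{\DD}{\mathcal D}\newcommand{\GG}{\mathcal G}
\newcommand{\Cb}{\underline C}\newcommand{\Db}{\underline D}
\newcommand{\Eb}{\underline E}\newcommand{\Pb}{\underline P}
\newcommand{\hb}{\underline h}\newcommand{\yb}{\underline y}
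\newcommand{\chib}{\underline\chi}\newcommand{\hch}{\widehat\chi}
\newcommand{\hchb}{\widehat{\underline\chi}}
\newcommand{\ab}{\underline\alpha}\newcommand{\bb}{\underline\beta}
\newcommand{\Pc}{\check\Psi}\newcommand{\nab}{\nabla}
\newcommand{\ep}{\epsilon}\newcommand{\les}{\lesssim}
\newcommand{\dk}{\mathfrak d}\newcommand{\ov}{\overline}
\newcommand{\Gag}{\Gamma_g}\newcommand{\Gab}{\Gamma_b}
\newcommand{\et}{\widetilde\eta}\newcommand{\Ss}{\mathsf S}
\title{Exterior stability of Minkowski spacetime\\ without a last slice in the bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Klainerman and Nicol\`o proved in 2003 that Minkowski spacetime is stable outside
an outgoing null cone. In 2022, Shen extended their theorem to all decay rates
$s>3$, with fewer derivatives. We give a shorter proof of Shen's theorem under
the same hypotheses. Global existence is proved in one fixed foliation, by one
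energy inequality and by transport equations, for all $s$ at once. The outgoing
cones are normalized at null infinity afterwards, by ordinary differential
equations along twisting null congruences whose twist disappears in the limit.
Neither mass aspect functions nor $L^p$ elliptic estimates are used.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{The Cauchy problem in an exterior region}
We consider the vacuum equations $\mathbf{Ric}(\g)=0$ in four dimensions. Every
smooth solution $(\Sigma_0,g,k)$ of the constraints has a unique maximal globally
hyperbolic development \cite{CBG}. Let $K\subset\Sigma_0$ be compact, with
complement diffeomorphic to that of a closed ball in $\mathbb R^3$. The exterior
stability problem is to describe the future domain of dependence $\M$ of
$\Sigma_0\setminus K$, up to null infinity, when the data there are almost flat.
Decay is measured by a number $s$: the metric $g$ approaches a Schwarzschild slice
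at the rate $r^{-(s-1)/2}$.

\subsection{Earlier results}
The stability of Minkowski spacetime is due to Christodoulou and Klainerman
\cite{CK}. Klainerman and Nicol\`o treated the exterior region in a double null
foliation, for $s=4$ in \cite{KN} and for $s>7$, with peeling, in \cite{KN2}. Shen
\cite{S1} covered all $s>3$. In these works the outgoing cones start from a last
slice which moves during the bootstrap. This normalizes them at null infinity, and
it causes much of the length of the proofs.

Later, Shen \cite{S2} reached $s=1$ in a foliation issued from $\Sigma_0$. That
proof still uses elliptic estimates and renormalized quantities, and its foliation
is not normalized at null infinity. Luk, Oh and Warnick \cite{LOW} gave a concise
proof of global stability in a Newman--Unti gauge normalized at the centre. It
allows very weak decay and assumes thirty derivatives. For wave gauges see
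\cite{LR,Hi,LM}, and for a survey see \cite{S3}. These results go beyond \cite{S1}
in other directions, but they do not state its estimates, which are our goal.

\subsection{Rough version of the main theorem}
\begin{thm}[Main theorem, first version]
Let $s>3$, and let the data satisfy the smallness assumptions of
\cite[Theorem 3.1]{S1}. Then the exterior region carries a double null foliation
normalized at null infinity, its outgoing cones are complete, and its Ricci
coefficients and curvature obey the estimates of \cite{S1}.
\end{thm}
The precise statement is Theorem \ref{main}. One exponent of \cite{S1} has to be
corrected when $s>9$, see Remark \ref{nine}. The proof differs from that of
\cite{S1} as follows.
\begin{enumerate}
\item The bootstrap takes place in the foliation in which the data are given. No
foliation is rebuilt in the extension argument, and no data are transferred between
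foliations near $\Sigma_0$.
\item Each Ricci coefficient is estimated from a transport equation. The only
elliptic estimate is Bochner's identity in $L^2$. In exchange we propagate two
angular derivatives of curvature instead of one. The hypotheses of \cite{S1} already
provide them.
\item One family of weights covers all $s>3$. The peeling of $\alpha$ and the bound
for $\nab_4\alpha$ follow by integration along incoming cones.
\item The normalization is a problem of ordinary differential equations in a known
spacetime. Cones orthogonal to a geodesic foliation of a distant incoming cone
would lose a derivative. We use instead the geodesics tangent to a parallel null
vector. They lose nothing, and they become hypersurface orthogonal in the limit.
\end{enumerate}
Several ingredients are borrowed. The frame with geodesic $e_3$ is that of
\cite{Ta,S2}. The $r^p$ weights come from \cite{DR}, were applied to Bianchi pairs in
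\cite{Ho,S1}, and are supplemented here by a bounded weight in the manner of
\cite{Al}. Connection and curvature are estimated at the same order, without
elliptic theory, in \cite{DHR,An}. That transported non-integrable frames avoid a
loss of derivatives is an idea of \cite{KS}, see also \cite{ChK}. Optical functions
are obtained as limits from distant slices in \cite{CK,KN,LZ}. To our knowledge, the
construction of Section \ref{secnorm} is new.

\subsection{Structure of the paper}
Section \ref{secpre} collects the equations. Section \ref{secmain} states the main
theorem and reduces it to four intermediate results. Sections \ref{seccurv} and
\ref{secric} close the bootstrap. Section \ref{secnorm} constructs the normalized
foliation, and Section \ref{secnew} estimates the curvature in it.

\section{Preliminaries}\label{secpre}
\subsection{Geometric set-up}
Let $\Sigma_0\setminus K$ be foliated by spheres $\{w=\text{const}\}$, where on
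$\partial K$ the function $w$ equals the area radius $w_0\ge2$. Let $u$ and $v$ be the
outgoing and incoming optical functions with $v=-u=w$ on $\Sigma_0\setminus K$, and
put $u_0=-w_0$. This is the initial layer foliation of \cite{S1}, where $v$ is called
$\underline u$. Its cones are $C_u$ and $\Cb_v$. Its spheres $S(u,v)$ have metric
$\gamma$, area form $\in$, Gauss curvature $\K$ and area radius $r$. We set
\[
\tau=|u|,\qquad q=\frac{s-3}2>0 .
\]
In all our frames $e_3=-\grad v$, and $e_4$ is null with $\g(e_3,e_4)=-2$. Vectors
orthogonal to both are called \emph{horizontal}; they need not be tangent to
surfaces. The projection of $\D$ to them is $\nab$. We assume that $e_4/a$ is
geodesic for a function $a>0$. For a double null foliation we take
$e_4=-a\grad u$, so that $a=4\Omega^2$ in the usual notation. Write
\[
\D_Xe_3=\hb_X+z_Xe_3,\qquad \D_Xe_4=h_X-z_Xe_4,
\]
with $h_X,\hb_X$ horizontal. Since $e_3$ is a gradient, the Ricci coefficients are
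given by
\[
(h_X,\hb_X,z_X)=(\chi_{A\cdot},\chib_{A\cdot},\zeta_A),\quad(2\eta,0,0),\quad
(0,-2\zeta,2\omega)\qquad\text{for }X=e_A,\ e_3,\ e_4 .
\]
We also put $\et=\zeta+\nab\log a$ and $\nu=e_3\log a$. For a double null foliation,
$\chi$ is symmetric and $\et=\eta$. The curvature components of \cite{CK} are numbered
\[
\Psi_0=\alpha,\quad\Psi_1=\beta,\quad\Psi_2=(\rho,\sigma),\quad\Psi_3=\bb,\quad\Psi_4=\ab,
\]
and $\Psi_j=0$ for other $j$. Finally, $P=\nab_4\alpha+5\alpha/r$ and $\Pb=\nab_3\ab$.

\subsection{Null structure and Bianchi equations}
In every such frame,
\begin{gather}
\nab_3\chib+\chib^2=-\ab,\qquad
\nab_3\zeta+\chib\cdot(\zeta+\eta)=-\bb,\qquad
e_3\omega=\rho+|\zeta|^2+2\eta\cdot\zeta,\label{N3}\\
\nab_3\chi+\chib\,\chi=2\nab\eta+2\eta\otimes\eta+\rho\gamma-\sigma\!\in,\label{N3chi}\\
\begin{gathered}
\nab_4\chi+\chi^2+2\omega\chi=-\alpha,\qquad
\nab_4\eta+(\eta+\zeta)\cdot\chi=-\beta,\qquad
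\nab_4\et+\chi\cdot(\et+\zeta)=-\beta,\\
e_4\nu=2\omega\nu-2\rho-2\eta\cdot\et-2\zeta\cdot(\eta+\et),\qquad e_4\log a=-2\omega .
\end{gathered}\label{N4}
\end{gather}
Indeed, a geodesic field $L$ satisfies the Riccati equation
$(\D_L\D L)(X,Y)=-\D L(\D_XL,Y)-\R(X,L,Y,L)$. For $L=e_3$ this is \eqref{N3}. For
$L=e_4/a$ it is \eqref{N4}, because the nonzero components of $a\D L$ are
$\chi,2\eta,2\et,2\nu$. Equation \eqref{N3chi} is the Ricci identity for
$\D_3\D_Ae_4$, and involves $e_4$ only along one cone $\Cb_v$.

The rest of this subsection concerns a double null foliation, see
\cite[Chapter 7]{CK}. A dot denotes a contraction with constant coefficients. We have
\begin{gather}
\K=-\tfrac14\tr\chi\tr\chib+\tfrac12\hch\cdot\hchb-\rho,\label{gauss}\\
\nab_4\zeta=2\nab\omega-2\chi\cdot\zeta-\beta,\qquad
e_4\tr\chib+\chi\cdot\chib=2\omega\tr\chib-2\sdiv\zeta+2|\zeta|^2+2\rho,\label{extra}\\
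[\nab_3,\nab_4]\psi=-2\omega\nab_3\psi+2(\eta+\zeta)\cdot\nab\psi
+\sigma\cdot\psi+\eta\cdot\zeta\cdot\psi .\label{c34}
\end{gather}
The Bianchi equations form four pairs, $0\le j\le3$:
\begin{equation}\label{bianchi}
\begin{split}
\nab_3\Psi_j+\tfrac{j+1}2\tr\chib\,\Psi_j
&=\DD_j\Psi_{j+1}+(\eta,\zeta)\cdot\Psi_{j+1}+\hch\cdot\Psi_{j+2},\\
\nab_4\Psi_{j+1}+\tfrac{4-j}2\tr\chi\,\Psi_{j+1}
&=-\DD_j^*\Psi_j+2(j-1)\omega\Psi_{j+1}+\zeta\cdot\Psi_j+\hchb\cdot\Psi_{j-1}.
\end{split}
\end{equation}
Here $\DD_0=\nab\widehat\otimes$, $\DD_1(\rho,\sigma)=\nab\rho+{}^*\nab\sigma$,
$\DD_2=-(\sdiv,\curl)$ and $\DD_3=-\sdiv$. Adjoints are taken with the inner product
$\frac12U_{AB}V^{AB}$ on traceless symmetric tensors. Both $\DD_j\DD_j^*$ and
$\DD_j^*\DD_j$ have the form $-c\Delta+c'\K$ with $c>0$ \cite[(2.2.2)]{CK}.

\subsection{Null frame transformations}
Any other frame has the form
\[
e_4'=e_4+f^Ae_A+\tfrac14|f|^2e_3,\qquad e_A'=e_A+\tfrac12f_Ae_3 .
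\]
We identify horizontal tensors through $e_A\mapsto e_A'$. Direct differentiation gives
\begin{equation}\label{hX}
\hb_X'=\hb_X,\qquad z_X'=z_X-\tfrac12f\cdot\hb_X,\qquad
h_X'=h_X+\nab_Xf+z_Xf+\tfrac14|f|^2\hb_X-\tfrac12(f\cdot\hb_X)f .
\end{equation}
Moreover, $\nab_X'-\nab_X$ is an infinitesimal rotation of size $O(|f||\hb_X|)$. Hence
\begin{equation}\label{trans}
\begin{gathered}
\chib'=\chib,\qquad\zeta'=\zeta-\tfrac12\chib\cdot f,\qquad
\omega'=\omega+\zeta\cdot f-\tfrac14\chib(f,f),\qquad\eta'=\eta+\tfrac12\nab_3f,\\
\chi'=\chi+\nab f+\zeta\otimes f+f\otimes\eta'+\chib\cdot f\cdot f,\qquad
\Psi_j'=\Psi_j+\sum_{i>j}\Pi_{ji}(f)\Psi_i,
\end{gathered}
\end{equation}
where $\Pi_{ji}$ is a homogeneous polynomial of degree $i-j$.

\subsection{Calculus on the spheres}
A bar denotes the average over $S(u,v)$. We put $\check h=h-\ov h$ for a function,
$\check\chi=\chi-\frac12\ov{\tr\chi}\,\gamma$ for a $2$--tensor, and
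$\Pc_2=(\check\rho,\sigma)$. One-forms and traceless tensors are left unchanged. For
longer expressions we write $(\cdots)^\vee$. All $L^p$ norms on spheres are averaged, and
\[
\|\psi\|_N^2=\sum_{k\le N}\|(r\nab)^k\psi\|_{L^2}^2,\qquad
|\psi|_{1,4}=\|\psi\|_{L^4}+\|r\nab\psi\|_{L^4}.
\]
When $\|r^2\K-1\|_{L^1}$ is small, Bol's isoperimetric inequality gives the Poincar\'e
inequality and the embeddings $W^{1,1}\subset L^2$, $H^1\subset L^4$,
$W^{1,4}\subset L^\infty$ with universal constants. In particular,
\begin{equation}\label{prod}
\|\phi\cdot\psi\|_N\les\|\phi\|_2\|\psi\|_N\quad(N\le2),\qquad
\|\phi\cdot\psi\|_0\les\|\phi\|_1\|\psi\|_1 .
\end{equation}
Let $\Db=a\nab_3$, so that $\Db u=e_4v=2$. The flows of $e_4$ and $ae_3$ preserve the
family of spheres and change $\gamma$ at the rates $2\chi$ and $2a\chib$. Therefore
\[
y:=e_4r=\tfrac r2\,\ov{\tr\chi},\qquad\yb:=\Db r=\tfrac r2\,\ov{a\tr\chib},
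\]
and the variation of the area form and of the Christoffel symbols gives
\begin{equation}\label{comm}
e_4\ov h=\ov{e_4h}+\ov{\tr\check\chi\,\check h},\qquad
[\nab_4,r\nab]\psi=\check\chi\cdot r\nab\psi+r\nab\check\chi\cdot\psi .
\end{equation}
The same formulas hold for $\Db$, with $a\chib$ in place of $\chi$.

\section{Main theorem}\label{secmain}
\subsection{Fundamental norms}
The data norms of \cite{S1} refer to the frame $(\sqrt a\,e_3,e_4/\sqrt a)$, which we
call \emph{symmetric}. In that frame, let $\Gamma$ run over $(\tr\chi)^\vee$,
$(\tr\chib)^\vee$, $\hch$, $\hchb$, $\eta$, $\underline\eta$, $\check\omega$,
$\check{\underline\omega}$, and set
\begin{align*}
\mathcal O_{(0)}&=\sup_{\Sigma_0\setminus K}\Big(r^{2+q}\|(r\nab)^{\le2}\Gamma\|_{L^4}
+r^2\big|(\tr\chi-\tfrac2r,\tr\chib+\tfrac2r,\omega,\underline\omega)\big|
+r|\Omega-\tfrac12|\Big),\\
\mathfrak R_{(0)}^2&=\sum_j\int_{\Sigma_0\setminus K}
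r^s\big|(r\nab,r\nab_3,r\nab_4)^{\le2}\Pc_j\big|^2+\sup_{\Sigma_0\setminus K}|r^3\rho|^2 .
\end{align*}
In \cite{S1} the first supremum is taken over a whole layer, so our assumption is weaker.

From now on we use the frames of Section \ref{secpre}. For $0\le j\le4$, define
\[
p_j=\min(s,6-2j),\qquad W_j=r^{p_j}\tau^{s-p_j},\qquad
m_j=r^{-2}\Big(\int_\tau^{2v}r^{-p_j}t^{p_j-s}\,dt\Big)^{1/2}.
\]
In the region $2\le\tau\le v\simeq r$ we have
\begin{gather}
W_{j+1}\les W_j\les(r/\tau)^2W_{j+1},\qquad W_j^{1/2}\les r^{3-j}\tau^{q+j-3/2},\label{W}\\
m_j\simeq\begin{cases}r^{-3-q},&q<2-j,\\ r^{j-5}\log^{1/2}(2v/\tau),&q=2-j,\\
r^{j-5}\tau^{2-j-q},&q>2-j.\end{cases}\label{m}
\end{gather}
In particular,
\begin{equation}\label{kappa}
r^{-3}\tau^{1-q}\les rm_1\les r^{-2-\kappa}\tau^{\kappa-q},\qquad\kappa=\min(q/3,1)>0 .
\end{equation}
Fix $s_0<8$ with $p_0\le s_0\le s$. Implicit constants depend only on $s$ and $s_0$.

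\subsection{Statement of the main theorem}
\begin{thm}[Main theorem]\label{main}
Let $s>3$, and let smooth vacuum data satisfy
$\mathcal O_{(0)}+\mathfrak R_{(0)}\le\ep_0$, with $\ep_0$ small.
\begin{enumerate}
\item The unique future development of $\Sigma_0\setminus K$ is
$\M=\{u\le u_0,\ u+v\ge0\}$, and the cones $C_u$ are complete. There is a $C^2$
optical function $u'$ whose cones $\{u'=c\}$, $c\le u_0$, are complete and foliate a
region containing $\{u\le u_0-C\ep_0\}$.
\item For the foliation $(u',v)$, dropping primes, we have on every sphere
\begin{gather}
\big|(\check\chi,(\tr\chib)^\vee,\eta,\zeta,r^{-1}\check a)\big|_{1,4}\les\frac{\ep_0}{r^2\tau^q},\quad
|(\hchb,\check\nu)|_{1,4}\les\frac{\ep_0}{r\tau^{1+q}},\quad
|\check\omega|_{1,4}\les\ep_0rm_1,\label{O1}\\
\big|\ov{\tr\chi}-\tfrac2r\big|+\big|\ov{\tr\chib}+\tfrac2r\big|+|\ov\omega|
+\|\nu\|_{L^4}+r^{-1}|a-1|\les\ep_0r^{-2},\label{O2}\\
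|\ov\rho|\les\ep_0r^{-3},\qquad\|\Pc_j\|_{L^4}\les\ep_0m_j\quad(0\le j\le4).\label{R1}
\end{gather}
On every cone we have
\begin{gather}
\int_{C_u}W_j|(r\nab)^{\le1}\Pc_j|^2+\int_{\Cb_v}W_j|(r\nab)^{\le1}\Pc_{j+1}|^2
\les\ep_0^2\quad(0\le j\le3),\label{R2}\\
\int_{C_u}r^{s_0+2}\tau^{s-s_0}|P|^2+\int_{\Cb_v}\tau^{s+2}|\Pb|^2\les\ep_0^2 .\label{R3}
\end{gather}
\end{enumerate}
\end{thm}
Angular derivatives of the new Ricci coefficients are weak derivatives. Spheres cut
by $\Sigma_0$ enter only the flux integrals. On them, averages are taken over the part
in $\M$, and $r$ is the area radius of $(u,v)$.

\begin{rk}\label{dict}
These estimates contain the conclusion $\mathcal O+\mathcal R\les\ep_0$ of \cite{S1}
in all three ranges of $s$. The quantities $\Omega\chi$, $\Omega\chib$, $\Omega\omega$,
$\Omega\underline\omega$, $\underline\eta$, $\Psi_j$ of the symmetric frame are our
$\frac12\chi$, $\frac a2\chib$, $\frac14\omega$, $-\frac a8\nu$, $-\zeta$,
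$a^{j/2-1}\Psi_j$. Its $\nab_3\ab$ is $a^{3/2}(\Pb+\nu\ab)$, and its
$r^{-4}\nab_4(r^5\alpha)$ is $a^{-3/2}rP+O(r^{-1})\alpha$. One takes $s_0=\min(s,29/4)$
and reads off the rates from \eqref{m} and \eqref{kappa}.
\end{rk}
\begin{rk}\label{nine}
There is one exception. The weight on $(\Omega\omega)^\vee$ in \cite{S1} is that of
\eqref{kappa} with $\kappa=q/3$ for all $s$. Its proof there (Proposition 5.2) uses
$2+(s-3)/6\le3$, which means $s\le9$. For $s>9$ we obtain $\kappa=1$, and one cannot
expect more. By \eqref{N3}, a bound with $\kappa>1$ would force $r^3\check\rho\to0$
weakly at null infinity, which already fails for a linearized quadrupole wave.
\end{rk}

\subsection{Main intermediate results}
We work in the foliation $(u,v)$ until Section \ref{secnorm}. Put $\ep=\ep_0^{2/3}$,
$\Gag=(\check\chi,(\tr\chib)^\vee,\zeta,\check\omega)$ and $\Gab=(\hchb,\eta)$. The
bootstrap assumptions are
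\begin{equation}\tag{B}\label{B}
\begin{gathered}
r^2\tau^q\|\Gag\|_2+r\tau^{1+q}\|\Gab\|_2\le\ep,\qquad
|r^2\K-1|+r^2\|(\Psi_2,\Psi_3)\|_1\le\ep,\\
r^2\big(|\ov{\tr\chi}-\tfrac2r|+|\ov{\tr\chib}+\tfrac2r|+|\ov\omega|\big)
+r^3|\ov\rho|+\tau|a-1|\le\ep .
\end{gathered}
\end{equation}
They imply $y=1+O(\ep/r)$ and $\yb=-1+O(\ep)$. Integrating from $\partial K$ along
$\Sigma_0$, and then along $C_u$, we get $r=(1+O(\ep))(v+\tau)/2$. Since
$\nab\log a=\eta-\zeta$, the quantities $\Gag$, $\nab a$, $r^{-1}\check a$ and
$(a\chib)^\vee$ all obey the bound of $\Gab$. We count them among the $\Gab$ in
schematic formulas.

On $\Sigma_0\setminus K$, the hypothesis gives \eqref{B} with $C\ep_0$ in place of
$\ep$. It also gives
\begin{equation}\label{data}
r^{2+q}\|(\Gag,\Gab)\|_2+r|a-1|+r^{3+q}|\Pc_j|_{1,4}\les\ep_0,\qquad
\int d(v)^2\,\frac{dv}v\les\ep_0^2,
\end{equation}
where $d(v)^2=r^{s+3}\big(\sum_j\|\Pc_j\|_2^2+r^2\|\Pb\|_1^2+r^2\|P\|_0^2\big)$ on
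$S(-v,v)$. Here we used the formulas of Remark \ref{dict} and, for $|\Pc_j|_{1,4}$,
the trace inequality from $H^1$ of a dyadic annulus to $L^4$ of its spheres.

For $0\le j\le3$, define the following functions of $(u,v)$:
\begin{gather*}
F_j=rW_j^{1/2}\|\Pc_j\|_2,\qquad G_{j+1}=rW_j^{1/2}\|\Pc_{j+1}\|_2,\qquad
G_5=r\tau^{1+s/2}\|\Pb\|_1,\\
F=F_0+\dots+F_3,\qquad G=G_1+\dots+G_4,\qquad\GG=G+G_5+\ep_0\tau^{-3/2}.
\end{gather*}
Define also
\[
b(v)^2=d(v)^2+\int\Big(\big(1+(s-p_0)\tfrac r\tau\big)F_0^2+(\tau/v)^{1/2}\GG^2\Big)du .
\]
In the first two theorems, \eqref{B} is assumed on a triangle
$\{u\le u_1,\ v\le v_1,\ u+v\ge0\}$, and all integrals are restricted to it.
\begin{Ma}
We have $\displaystyle\sup_u\int F^2dv+\sup_v\int\GG^2du+\int b^2\frac{dv}v\les\ep_0^2$.
\end{Ma}
\begin{Mb}
The bounds \eqref{B} hold with $C\ep_0$ in place of $\ep$.
\end{Mb}
In the last two, the conclusions of Theorems M1 and M2 are known on all of $\M$.
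\begin{Mc}
There is an optical function $u'$ as in Theorem \ref{main} for which \eqref{O1} and
\eqref{O2} hold.
\end{Mc}
\begin{Md}
For this function, \eqref{R1}--\eqref{R3} hold.
\end{Md}

\subsection{Proof of the main theorem}
Fix $V>w_0$. Let $T_*$ be the supremum of the $T\le V+u_0$ for which the development
contains a smoothly foliated region $\{0\le u+v\le T,\ u\le u_0,\ v\le V\}$ satisfying
\eqref{B}. Local existence gives $T_*>0$. By Theorem M2, \eqref{B} holds with $C\ep_0$
for $u+v<T_*$.

Smoothness persists in the standard way. With $N\ge3$ angular derivatives, the
estimates of Sections \ref{seccurv} and \ref{secric} are linear in the norms of order
$N$, with coefficients controlled at order $N-1$. By induction and Gronwall's lemma,
all angular derivatives stay bounded on our bounded region. The null derivatives then
follow from the transport equations. Thus the metric extends smoothly to the spacelike
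slice $u+v=T_*$. If $T_*<V+u_0$, local existence for the Einstein and eikonal equations
extends it further, with \eqref{B}, which is a contradiction.

As $V$ is arbitrary, the foliation covers $\{u\le u_0,\ u+v\ge0\}$. Its outgoing
generators are complete because $\int a\,dv=\infty$. The past of a point $(u,v)$ meets
$\Sigma_0$ at $w=-u$ and at $w=v$. So $u$ stays below $u_0$, and $v$ stays bounded, in
the past of any point of the maximal development, and our region is all of it. Theorems
M3 and M4 give the remaining assertions.\qed

\section{Curvature estimates (Theorem M1)}\label{seccurv}
\subsection{The energy inequality}
\begin{lem}\label{energy}
Let $0\le j\le3$ and $N\in\{1,2\}$, and suppose that
\begin{equation}\label{pair}
\Db\phi+(j+1)\frac{\yb}r\phi=a\DD_j\psi+E,\qquad
\nab_4\psi+(4-j)\frac yr\psi=-\DD_j^*\phi+\Eb .
\end{equation}
Put $\mathsf F=rW_j^{1/2}\|\phi\|_N$, $\mathsf G=rW_j^{1/2}\|\psi\|_N$ and
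\[
\mathcal E^2=\sup_u\int\mathsf F^2dv+\sup_v\int\mathsf G^2du
+\iint\Big(\big(\tfrac1r+\tfrac{s-p_j}\tau\big)\mathsf F^2
+\frac{\tau^{1/2}}{r^{3/2}}\mathsf G^2\Big)du\,dv .
\]
Then
\[
\mathcal E^2\les\int_{u+v=0}(\mathsf F^2+\mathsf G^2)\,dv
+\iint rW_j^{1/2}\big(\mathsf F\|E\|_N+\mathsf G\|\Eb\|_N\big)du\,dv .
\]
\end{lem}
\begin{proof}
Let $W=W_j(1+(\tau/v)^{1/2})$. Multiply the equations by $2W\phi$ and $2aW\psi$, and
integrate on $S=S(u,v)$. The principal terms cancel up to $\nab a\cdot\phi\cdot\psi$, so
\begin{align*}
2\partial_u\!\int_SW|\phi|^2+2\partial_v\!\int_SaW|\psi|^2
=\int_SW\big(&k_3|\phi|^2+k_4a|\psi|^2+2\phi\cdot E+2a\psi\cdot\Eb\\
&+\Gab\cdot\phi\cdot(\phi,\psi)+(\Gag,\omega)\cdot\psi\cdot\psi\big),
\end{align*}
where, for some $c>0$,
\[
k_3\le(p_j-2j)\frac{\yb}r-\frac{2(s-p_j)}\tau,\qquad
k_4\le(p_j+2j-6)\frac yr-c\,\frac{\tau^{1/2}}{r^{3/2}} .
\]
The first term in $k_4$ is nonpositive. For $j=0,1$ we have $p_j>2j$. For $j=2,3$ we
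have $(2j-p_j)-2(s-p_j)=6-2s<0$, and $\tau\le(1+O(\ep))r$. In all cases
$k_3\le-c\big(\frac1r+\frac{s-p_j}\tau\big)$.

The pair $(r\DD_j^*\phi,r\DD_j\psi)$ solves a system of the same form, with $\DD_j$ and
$\DD_j^*$ exchanged. We apply this operation up to $N$ times and add the identities. As
$|\K|\les r^{-2}$, Bochner's identity shows that the resulting $L^2$ norms are together
equivalent to $\|\phi\|_N$ and $\|\psi\|_N$. By \eqref{prod}, \eqref{comm} and \eqref{B},
the commutators and the cubic terms above contribute at most
$C\ep\iint(\tau^{-1}\mathsf F+r^{-1}\mathsf G)^2\les\ep\mathcal E^2$. We integrate over
subtriangles and absorb this term.
\end{proof}

\subsection{Estimates for the four Bianchi pairs}
By \eqref{bianchi} and \eqref{comm}, the pair $(\Pc_j,\Pc_{j+1})$ solves \eqref{pair}.
Up to factors $a$, and up to averages of terms of the same form, the sources are
\[
E_j=\Gab\cdot(\Pc_j,\Pc_{j+1})+\Gag\cdot\Pc_{j+2},\qquad
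\Eb_j=(\ov\omega,\Gag)\cdot\Pc_{j+1}+\Gag\cdot\Pc_j+\Gab\cdot\Pc_{j-1},
\]
together with mass terms. These are $\Gag\ov\rho$ in $E_0,\Eb_1,\Eb_2$ and $\Gab\ov\rho$
in $E_1,E_2,\Eb_3$. From \eqref{prod}, \eqref{W} and \eqref{B},
\begin{equation}\label{E}
rW_j^{1/2}\|E_j\|_2\les\frac\ep{r\tau}\big(F_j+G+\ep\tau^{-1/2}\big),\qquad
rW_j^{1/2}\|\Eb_j\|_2\les\frac\ep{r\tau}F+\frac\ep{r^2}\big(G+\ep\tau^{-1/2}\big).
\end{equation}
Let $\mathcal E$ be the sum of the four energies, with $N=2$. Lemma \ref{energy} and
\eqref{data} give
\[
\mathcal E^2\les\ep_0^2+\ep\iint\big(\tau^{-1}F+r^{-1}G+\ep r^{-1}\tau^{-1/2}\big)^2
\les\ep_0^2+\ep\mathcal E^2+\ep^3 .
\]
Hence $\mathcal E\les\ep_0$.

\subsection{Estimate for $\nab_3\ab$}
Put $\phi=-\sdiv\ab$ and $\psi=\Pb$. We claim that they solve \eqref{pair} with $j=3$ and
\begin{equation}\label{E5}
\begin{split}
\|E\|_1&\les r^{-2}\|\ab\|_2+\ep r^{-1}\tau^{-1}\|\Pb\|_1,\\
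\|\Eb\|_1&\les r^{-2}\|(\Pc_2,\bb,\ab)\|_2+\ep r^{-2}\|\Pb\|_1+\ep^2r^{-5}\tau^{-1-q}.
\end{split}
\end{equation}
The first bound is \eqref{comm}. For the second, apply $\nab_3$ to the equation for
$\nab_4\ab$. Commute by \eqref{c34} and \eqref{comm}, and replace $\nab_3\Psi_2$,
$\nab_3\bb$ and $\nab_3\hchb$ by their equations. The term $\nab_3\bb=\phi+\cdots$ gives
the principal part. By \eqref{N3}, \eqref{N3chi} and \eqref{B},
\[
\|\nab_3(\tr\chi,\omega,\zeta)\|_1+\|(\Psi_2,\bb)\|_1\les r^{-2}.
\]
So every other term is of one of four kinds: $(\omega,\Gag)\cdot\Pb$; a factor
$O(r^{-2})$ in $\|\cdot\|_1$ times $\Pc_2$, $\bb$ or $\ab$; a factor $O(r^{-1})$ in
$\|\cdot\|_2$ times $\nab\bb$ or $\nab\ab$; or $r^{-1}\hchb\,\ov\rho$. This proves
\eqref{E5}.

Apply Lemma \ref{energy} with $N=1$ and with $s+2$ in place of $s$, so that
$\mathsf G=G_5$. The terms of \eqref{E5} containing $\Pb$ are absorbed. The others
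contribute
\[
\iint\tau r^{-2}\big(G+\ep_0\tau^{-3/2}\big)(\mathsf F+\mathsf G).
\]
Since $\tau r^{-2}\les\tau^{1/2}r^{-3/2}\les r^{-1}$, this is at most $C\ep_0$ times the
new energy, by the Cauchy--Schwarz inequality and the bulk terms. The new energy is
therefore $O(\ep_0)$, and Theorem M1 follows.\qed

\section{Transport estimates (Theorem M2)}\label{secric}
\subsection{Evolution lemma}
Parametrize the generators of $\Cb_v$ by $S(-v,v)$. Let $[\phi]_p(u,v)$ be the $L^p$ norm,
over this sphere, of the supremum of $|\phi|$ along each generator from $\Sigma_0$ up to
$C_u$. On $\Cb_v$ we have $|\chib|\les r^{-1}$ and $\int r^{-1}du\les1$, so all sections of
$\Cb_v$ have uniformly equivalent metrics. Thus $[\phi]_p$ controls the $L^p$ norm on
\emph{every} section below $C_u$. The superscript ``in'' means evaluation on $S(-v,v)$,
and integrals in $u$ start there.

\begin{lem}\label{evol}
Let $N\le2$.
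\begin{enumerate}
\item We have $2\big|\partial_v\|\check\psi\|_N\big|\le\|(\nab_4\psi)^\vee\|_N
+C\ep r^{-2}\|\check\psi\|_N$. The same holds with $\partial_u$, $\Db$, $r^{-1}\tau^{-1}$
in place of $\partial_v$, $\nab_4$, $r^{-2}$. On integration, the last term costs only a
factor $1+O(\ep)$.
\item If $\|(\Db\psi)^\vee\|_N\les r^{-1}\|\check\psi\|_N+H$, then
\[
[(r\nab)^{\le N}\check\psi]_2+[(r\nab)^{\le N-1}\check\psi]_4
\les\|\check\psi\|_N^{\rm in}+\int H\,du .
\]
\item We have $[\phi]_4^2\les(\|\phi\|_{L^4}^{\rm in})^2+\int\|\phi\|_1\|\Db\phi\|_0\,du$.
\end{enumerate}
\end{lem}
\begin{proof}
The first part follows from \eqref{comm} and \eqref{prod}. In the second, Gronwall's lemma
bounds $\|\check\psi\|_N$, and hence $\int\|\Db(r\nab)^k\check\psi\|_{N-k}\,du$, by the
right side. We then integrate along each generator and use $H^1\subset L^4$. For the
third, integrate $\Db|\phi|^4$ along each generator. Then use
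$\|\phi\|_{L^6}^3\les\|\phi\|_{L^4}^2\|\phi\|_1$, which is $W^{1,1}\subset L^2$ applied to
$|\phi|^3$.
\end{proof}

\subsection{Curvature on sections}
We introduce
\begin{gather*}
\dk\psi=(r\nab\psi,\ \ep_0\tau^{-q}\nab_3\psi),\qquad\Ss_j=|\Pc_j|+|r\nab\Psi_j|,\\
\Lambda_j=[\Pc_j]_\infty+[\dk\Psi_j]_4\quad(j\le3),\qquad
\Lambda_4=[\ab]_\infty+[r\nab\ab]_4 .
\end{gather*}
\begin{prop}\label{sections}
For $0\le j\le4$,
\begin{equation}\label{sec1}
\|\Pc_j\|_1+[\Pc_j]_4\les\ep_0m_j,\qquad[\Ss_j]_2\les r^{-3/2}W_j^{-1/2}b(v).
\end{equation}
Moreover,
\begin{equation}\label{sec2}
\int r^2\tau^q\Lambda_0\,dv+r^3\tau^q\Lambda_1+r^{5/2}\tau^{1/2+q}\Lambda_2
+r^2\tau^{1+q}\Lambda_3+r\tau^{2+q}\Lambda_4\les\ep_0 .
\end{equation}
\end{prop}
\begin{proof}
The first equation of each pair, estimated as in \eqref{E}, and the definition of $G_5$ give
\[
\|\Db\Pc_j\|_1\les r^{-1}\|\Pc_j\|_1+r^{-2}W_j^{-1/2}\GG\qquad(0\le j\le4).
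\]
On $\Cb_v$ the weight $W_j$ increases with $\tau$, up to constants. Also
$\int(v/\tau)^{1/2}du\les v$. Using the Cauchy--Schwarz inequality in two ways, we find
\begin{equation}\label{CS}
r^{-2}\int W_j^{-1/2}\GG\,du\les\min\big(\ep_0m_j,\ r^{-3/2}W_j^{-1/2}b\big).
\end{equation}
Lemma \ref{evol}(2) and \eqref{data} now give \eqref{sec1}.

Next apply Lemma \ref{evol}(3) to $(r\nab)^{\le1}\Pc_j$. Recall that
$\|\Pc_j\|_2=r^{-1}W_{j-1}^{-1/2}G_j$ for $j\ge1$, and $\|\alpha\|_2=r^{-1}W_0^{-1/2}F_0$.
We obtain
\[
[\Ss_j]_4\les\ep_0r^{-3/2}(W_{j-1}W_j)^{-1/4}\quad(j\ge1),\qquad
[\Ss_0]_4\les r^{-3/2}W_0^{-1/2}(\ep_0+b).
\]
Since $p_0\ge p_1>3$, these quantities obey the bounds \eqref{sec2}. By
$W^{1,4}\subset L^\infty$, so does $[\Pc_j]_\infty$. The $\nab_3$ derivatives are read off
from \eqref{bianchi}, which gives, for $j\le3$,
\begin{equation}\label{d3}
|\nab_3\Psi_j|\les r^{-1}(\Ss_j+\Ss_{j+1})+r^{-2}\Ss_{j+2}+\ep\,\ell_j ,
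\end{equation}
with mass terms $\ell_0=r^{-5}\tau^{-q}$, $\ell_1=r^{-4}\tau^{-1-q}$, $\ell_2=r^{-4}$ and
$\ell_3=0$.
\end{proof}

\subsection{Estimates for the Ricci coefficients}
Theorem M1 and \eqref{CS} give
\begin{equation}\label{L1}
\int\|\Pc_{j+1}\|_2\,du\les\ep_0rm_j\quad(0\le j\le3),\qquad
\int r^{2-j}\|\Psi_j\|_2\,dv\les\ep_0\tau^{-j-q}\quad(j=0,1).
\end{equation}
Below we use \eqref{data} for the initial values, and \eqref{B} with $\ep^2\le\ep_0$ for
quadratic terms.

\medskip\noindent\textbf{Step 1. The coefficients $\eta$, $\zeta$ and $\check a$.}
By \eqref{N3} and \eqref{N4},
\[
\nab_4(r\eta)=-y\zeta-r\beta+r\Gag\cdot\Gab,\qquad
\Db(r\zeta)=-\yb\eta-ar\bb+r\Gab\cdot\Gab .
\]
The coupling is linear, so we keep track of constants. Let
$M=\sup r\tau^{1+q}\|\eta\|_2$. Lemma \ref{evol}(1), \eqref{L1} and $r\ge(1-C\ep)v/2$ give
successively
\begin{align*}
r\|\zeta\|_2&\le C\ep_0v^{-1}\tau^{-q}+(1+C\ep)Mv^{-1}\int_\tau^vt^{-1-q}dt,\\
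r\|\eta\|_2&\le C\ep_0\tau^{-1-q}+(1+C\ep)M\int_\tau^\infty v^{-2}\int_\tau^vt^{-1-q}dt\,dv
=\Big(C\ep_0+\frac{1+C\ep}{1+q}M\Big)\tau^{-1-q}.
\end{align*}
As $q>0$, we get $M\les\ep_0$ and $\|\zeta\|_2\les\ep_0r^{-2}\tau^{-q}$. Then
$\nab\log a=\eta-\zeta$ gives $\|\check a\|_2\les\ep_0\tau^{-1-q}$.

\medskip\noindent\textbf{Step 2. The coefficients $\chib$ and $\check\omega$.}
By \eqref{N3}, Lemma \ref{evol}(2) applies with $N=2$ as follows.
\[
\begin{array}{c|c|c}
\psi&H&\text{resulting bound}\\\hline
\hchb&\|\ab\|_2&\ep_0r^{-1}\tau^{-1-q}\\
\tr\chib&\ep_0r^{-2}\tau^{-1-q}&\ep_0r^{-2}\tau^{-q}\\
\zeta&\|\bb\|_2+\ep_0r^{-2}\tau^{-1-q}&\ep_0r^{-2}\tau^{-q}\\
\omega&\|\check\rho\|_2+\ep_0r^{-3}\tau^{-1-q}&\ep_0rm_1
\end{array}
\]
The last column bounds both $\|\check\psi\|_2$ and $[r\nab\psi]_4$.

\medskip\noindent\textbf{Step 3. The coefficient $\check\chi$.}
Since $2yr\chi-r^2\chi^2=y^2\gamma-r^2\check\chi^2$, equation \eqref{N4} gives
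\[
\|(\nab_4(r^2\chi))^\vee\|_2\les r\|\check\omega\|_2+r^2\|\alpha\|_2+\ep_0r^{-2}\tau^{-q}.
\]
By \eqref{kappa} and \eqref{L1}, the integral in $v$ is $O(\ep_0\tau^{-q})$. Hence
$\|\check\chi\|_2\les\ep_0r^{-2}\tau^{-q}$.

\medskip\noindent\textbf{Step 4. Averages.}
Average the equations for $\rho$, $\tr\chib$ and $\omega$, integrating $a\sdiv\bb$ by parts:
\begin{equation}\label{av}
\Db(r^3\ov\rho)=r^3\,\ov{\Gab\cdot(\check\rho,\bb)+\Gag\cdot\ab},\qquad
\Db(r\,\ov{\tr\chib})=r\,\ov{\Gab\cdot\Gab},\qquad
\Db\ov\omega=\ov{a\rho}+\ov{\Gab\cdot\Gag}.
\end{equation}
Integration in $u$ gives $r^3|\ov\rho|+r^2|\ov{\tr\chib}+\frac2r|+r^2|\ov\omega|\les\ep_0$.
Then $e_4\log a=-2\omega$ gives $\tau|a-1|\les\ep_0$. The average of \eqref{gauss} is
$\ov\K=r^{-2}$, whence $|\ov{\tr\chi}-\frac2r|\les\ep_0r^{-2}$. Finally, \eqref{gauss} and
Proposition \ref{sections} improve the bounds on $\K$, $\Psi_2$ and $\Psi_3$. Theorem M2
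is proved.\qed

\medskip
We record some consequences. Step 2 and \eqref{N3} give
\begin{equation}\label{dG}
[\dk\chib]_4\les\ep_0r^{-1}\tau^{-1-q},\qquad
[\dk(\zeta,\tr\chib)]_4\les\ep_0r^{-2}\tau^{-q},\qquad[\dk\omega]_4\les\ep_0rm_1 .
\end{equation}
The averaged traces of \eqref{N4} and \eqref{N3chi}, and \eqref{av}, give
\begin{equation}\label{yr}
e_4\frac yr+\frac{y^2}{r^2}+2\ov\omega\,\frac yr=O(\ep_0r^{-4}\tau^{-q}),\qquad
\Big|e_3\frac yr\Big|\les r^{-2},\qquad|e_3\ov\rho|\les\ep_0r^{-3}\tau^{-1}.
\end{equation}

\section{Normalization at null infinity (Theorem M3)}\label{secnorm}
The coefficients $\eta$ and $a-1$ of the foliation $(u,v)$ miss the rates of Theorem
\ref{main} by a factor $r/\tau$. We now replace $u$. For each large integer $n$ we build a
null geodesic congruence issuing backwards from $\Cb_n$, with bounds independent of $n$.
Its frame is primed. The functions $r$, $\tau$, $y$ keep their meaning, and
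$Z=\chi'-\frac yr\gamma$.

\subsection{Data on $\Cb_n$}
On $\Cb_n$ set $a'=1$, and define $f$ and $U$ by
\[
\nab_3f=-2\eta,\quad f^{\rm in}=0,\qquad e_3U=2,\quad U^{\rm in}=\text{const},\quad
\min_{S(u_0,n)}U=u_0 .
\]
Then $\eta'=0$, $\nu'=0$ and $\et'=\zeta'$. In other words, $e_4'$ is parallel along the
generators. It need not be orthogonal to the level sets of $U$.
\begin{lem}\label{last}
Let $\delta_n=n^{-1}\int_1^nt^{-q}dt$, so that $\delta_n\to0$. On $\Cb_n$,
\[
\frac{\|f\|_2}r+[Z]_\infty+[\dk\chi']_4\les\frac{\ep_0}{r^2\tau^q},\qquad
r|\nab'U|\les\ep_0\min(\tau^{-q},\delta_n),\qquad|U-u|\les\ep_0\log\tau .
\]
\end{lem}
\begin{proof}
Lemma \ref{evol}(2) bounds $f$. By \eqref{trans}, $\|Z\|_1\les\ep_0r^{-2}\tau^{-q}$, which
controls the average of $\tr\chi'$. Since $\eta'=0$, equation \eqref{N3chi} contains no
derivative on the right:
\[
\nab_3\chi'=-\chib\,\chi'+\rho'\gamma-\sigma'\!\in,\qquad(\chi')^{\rm in}=\chi^{\rm in}.
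\]
Apply Lemma \ref{evol}(2) with $N=2$ and
\[
H=\|\Pc_2\|_2+r^{-1}\|\bb\|_2+r^{-2}\|\ab\|_2+\ep_0r^{-2}\tau^{-1-q}.
\]
By \eqref{L1}, this bounds $[Z]_\infty$ and $[r\nab\chi']_4$. The equation itself gives
$[\nab_3\chi']_4\les r^{-2}$.

Commuting $e_3$ with $e_A'$ gives $\nab_3\nab'U+\chib\cdot\nab'U=-2\zeta'$, with zero initial
value. Hence $r|\nab'U|\les\ep_0n^{-1}\int_\tau^nt^{-q}dt$. As $\nab U=\nab'U-f$, we have
$U-u=O(\ep_0)$ on $S(u_0,n)$. Finally $\Db(U-u)=2(a-1)=O(\ep_0/\tau)$.
\end{proof}

\subsection{Estimates along the geodesics}
From each point of the shell $\Cb_n\cap\{U\le u_0\}$, follow the null geodesic tangent to
$e_4'$ to the past. It stays in $\M$ until it reaches $\Sigma_0$. Extend $U$ as a constant
along it, and extend $a'$ so that $L'=e_4'/a'$ is geodesic.

In \eqref{hX} take $X=e_4'$, for which $h_X'=0$. As long as $r|f|\le\ep$, we get
\begin{equation}\label{feq}
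\nab_{e_4'}f+r^{-1}f=O(\ep_0r^{-2})|f|,\qquad e_4'u=\frac{|f|^2}{2a}.
\end{equation}
So $r|f|$ is comparable to its value on $\Cb_n$, and $r|f|\les\ep_0\tau^{-q}$ throughout.
Together with Lemma \ref{last}, this shows that
\begin{equation}\label{osc}
u\text{ varies by }O(\ep_0\tau^{-q})\text{ on each set }\{U=c\},\qquad\tau\simeq|U|.
\end{equation}
On such a set we treat $\tau$ as a constant, and we evaluate $[\cdot]_p$ and $\Lambda_j$ at
the largest value of $u$. By \eqref{trans} and \eqref{sec2},
\begin{gather*}
|\zeta'|+r|\beta'|\les\ep_0r^{-2}\tau^{-q},\qquad|\omega'-\ov\omega|\les\ep_0rm_1,\\
|\alpha'|\les\Lambda_0+\ep_0r^{-4}\tau^{-q},\qquad|\Psi_2'|\les\ep_0r^{-5/2}.
\end{gather*}
Equations \eqref{N4} for the primed frame are ordinary differential equations along each
geodesic, valid up to its first focal point. As long as $r^2|Z|\le\ep$, they and \eqref{yr}
give
\begin{align*}
|\nab_4'(r^2Z)|&\les\ep r^{-2}|r^2Z|+r|\omega'-\ov\omega|+r^2|\alpha'|+\ep_0r^{-2}\tau^{-q},\\
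|\nab_4'(r\eta',r\et')|&\les\ep r^{-2}|(r\eta',r\et')|+|\zeta'|+r|\beta'|,\\
|e_4'\nu'|&\les\ep r^{-2}|\nu'|+|\rho'|+|(\eta',\et',\zeta')|^2 .
\end{align*}
Integrating these and $e_4'\log a'=-2\omega'$ backwards from $v=n$, we obtain
\begin{equation}\label{pt}
|Z|+|\eta'|+|\et'|\les\ep_0r^{-2}\tau^{-q},\qquad|a'-1|\les\ep_0r^{-1},\qquad
|\nu'|\les\ep_0r^{-3/2}.
\end{equation}
The formulas for $\chi'$ and $\eta'$ in \eqref{trans} then give
\begin{equation}\label{df}
|f|+|\dk f|\les\ep_0r^{-1}\tau^{-q}.
\end{equation}

Let $X=x^Ae_A'+c'e_3$ be a variation of the geodesic within the family, at fixed $v$. The
relation $[e_4',X]=0$ reads
\[
\nab_4'x=x\cdot\chi'+2c'(\eta'+\zeta'),\qquad e_4'(c'/a')=0 .
\]
We use three such fields. At $v=n$, the fields $X_1,X_2$ are tangent to
$\{U=\text{const}\}$ with $x_1/r,x_2/r$ orthonormal, and $X_3=\ep_0|U|^{-q}e_3$. By Lemma
\ref{last} and \eqref{pt}, each of them satisfies $|c'|\les\ep_0\tau^{-q}$, and $x/r$ is
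parallel up to a total error $O(\ep_0)$. Hence they stay independent, and no focal point
occurs. In the old frame, $X=x^Ae_A+ce_3$ with $c=c'+\frac12f\cdot x$. Thus
\begin{equation}\label{X}
|c|+r|e_4'c|\les\ep_0\tau^{-q},\qquad|\nab_X\psi|\les|\dk\psi| .
\end{equation}

The geodesics do not cross. To see this, consider the hypersurfaces
$\{n-v=\lambda(u+n)\}$, $0\le\lambda\le1$, which pass from $\Cb_n$ to $\Sigma_0$. Each
geodesic meets each of them once. The induced map from the shell is a local
diffeomorphism which fixes the outer boundary $S(-n,n)$. By \eqref{X}, the image of the
inner boundary is transverse to the curves of the hypersurface orthogonal to the spheres
$S(u,v)$. Projection along these curves is then a covering of a sphere, so this image is a
graph. By degree, the map is a diffeomorphism onto the region between the two boundaries.

Therefore $L'$ and $U$ are smooth on a region which, by \eqref{osc}, contains
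$\{u\le u_0-C\ep_0,\ v\le n\}$. Each set $\{U=c\}\cap\Cb_v$ is a section of $\Cb_v$, possibly
cut by $\Sigma_0$. Its area element, divided by $r^2$, changes by a bounded factor under the
flow.

\subsection{Estimates for the first derivatives}
Let $X$ be one of the three fields, and put
\[
Y_0=r^2\nab_X'\chi',\qquad Y_1=r\nab_X'(\eta',\et'),\qquad Y_2=\tfrac12X\nu' .
\]
\begin{prop}\label{first}
On each section $\{U=c\}\cap\Cb_v$,
\[
\|Y_0\|_{L^4}+r\|Y_1\|_{L^4}+r\tau\|Y_2\|_{L^4}\les\ep_0\tau^{-q},\qquad
\|\nu'\|_{L^4}\les\ep_0r^{-2}.
\]
\end{prop}
\begin{proof}
By the Ricci identity, $[\nab_4',\nab_X']$ is an infinitesimal rotation, of size at most
\[
C\big(|\R(e_4',X,e_1',e_2')|+|\zeta'||h_X'|\big)
\les r|\beta'|+|c'||\sigma'|+\ep_0r^{-2}\les\ep_0r^{-2}.
\]
It annihilates $\gamma$. Differentiating \eqref{N4} and using \eqref{pt}, we find
\begin{equation}\label{Y}
\begin{split}
|\nab_4'Y_0+r^2\nab_X'\alpha'|&\les\ep r^{-2}|Y_0|+r|X\omega'|+\ep_0r^{-2}\tau^{-q},\\
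|\nab_4'Y_1+r\nab_X'\beta'|&\les\ep r^{-2}|Y_1|+r^{-3}|Y_0|+|\nab_X'\zeta'|+\ep_0r^{-3}\tau^{-q},\\
|e_4'Y_2+X\rho'|&\les\ep r^{-2}|Y_2|+r^{-3}|Y_1|+r^{-3/2}|X\omega'|+r^{-2}|\nab_X'\zeta'| .
\end{split}
\end{equation}
By \eqref{trans}, \eqref{dG}, \eqref{df} and \eqref{X},
\begin{equation}\label{zo}
\|X\omega'\|_{L^4}\les\ep_0rm_1,\qquad\|\nab_X'\zeta'\|_{L^4}\les\ep_0r^{-2}\tau^{-q}.
\end{equation}
In the same way, \eqref{sec2} shows that for $j=0,1,2$ the $L^4$ norm of
$\nab_X'\Psi_j'-c\,\Pi_{j4}(f)\Pb$ is bounded by a constant times
\[
\Lambda_0+\ep_0r^{-4}\tau^{-q},\qquad\ep_0r^{-3}\tau^{-q},\qquad\ep_0r^{-5/2}\tau^{-1/2-q},
\]
respectively.

We have no bound for $\Pb$ on sections, but its coefficient vanishes to second order in $f$.
By \eqref{feq}, along a given geodesic $f$ vanishes either identically or nowhere. In the
first case set $Q_j=0$. In the second, set
\[
Q_j=4r^{2-j}c\,|f|^{-2}\Pi_{j4}(f)\ab,\qquad\text{and note that}\quad
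\tfrac14|f|^2\Pb=\nab_{e_4'}\ab-\nab_4\ab-f\cdot\nab\ab .
\]
The factor $|f|^{-2}\Pi_{j4}(f)$ is homogeneous of degree $2-j\ge0$, and
$|\nab_{e_4'}f|\les|f|/r$. By \eqref{bianchi} and \eqref{sec2},
$[\nab_4\ab]_4+[\nab\ab]_4\les\ep_0r^{-2}\tau^{-2-q}$. With \eqref{X}, we conclude that
\[
|Q_j|\les\ep_0r^{-1}\tau^{-1-q},\qquad
\big\|r^{2-j}c\,\Pi_{j4}(f)\Pb-\nab_4'Q_j\big\|_{L^4}\les\ep_0r^{-2}\tau^{-1-q}.
\]
So $Y_j+Q_j$ satisfies \eqref{Y} with the term $\Pb$ removed, up to errors of this last size.
(For $j=2$ we take the first component of $Q_2$.) We integrate backwards from $v=n$, in the
order $j=0,1,2$, and take the $L^4$ norm over the geodesics by Minkowski's inequality. The
values at $v=n$ are bounded by Lemma \ref{last} and \eqref{zo}. The integrals are bounded by
\eqref{kappa} and \eqref{sec2}. This proves the first estimate. The second follows in the
same way from the equation for $\nu'$, because $[\rho']_4\les\ep_0r^{-3}$ by \eqref{sec1}.
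\end{proof}

\subsection{Passage to the limit}
Fix a large integer $N$. By \eqref{pt}, \eqref{df} and Proposition \ref{first}, $L'$ and $\D L'$ are
bounded in $W^{1,4}$ on $\Cb_N\cap\{U\le u_0\}$, uniformly in $n$. These sets are
three-dimensional shells with uniformly Lipschitz boundaries, so the restrictions are
equicontinuous. Along a diagonal subsequence they converge uniformly for every $N$. By
continuous dependence for the geodesic and Riccati equations, $L'$ converges in $C^1$ on each
region $\{v\le N\}$.

The one-form $\g(L',\cdot)+dU$ vanishes on $L'$. Its value on $X_i$ is $-2c'/a'+X_iU$, which is
constant along each geodesic. At $v=n$, this constant is $0$ for $X_3$ and $O(\delta_n)$ for
$X_1$ and $X_2$. Hence the one-form tends to zero locally uniformly. By Lemma \ref{last} and
\eqref{osc}, $U$ is locally bounded. A subsequence of the functions $U$ therefore converges in
$C^1$ to a function $u'$, and the limit field is $L'=-\grad u'$. So $u'$ is a $C^2$ optical
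function. Its cones are complete, since $v$ is unbounded on them and $a'\simeq1$.

The estimates \eqref{feq}--\eqref{df} pass to the limit. The sections converge in $C^1$ and the
tensors converge uniformly. By weak compactness, Proposition \ref{first} thus holds on every
sphere $S'$ of $(u',v)$. There $X_1$ and $X_2$ are horizontal, so we have bounded the $L^4$
norms of $r\nab'(\chi',\eta',\nu')$. The same norms of $r\nab'(\chib,\tr\chib,\zeta',\omega')$
are bounded by \eqref{dG} and \eqref{zo}. Also $\nab'\log a'=\eta'-\zeta'$. The pointwise bounds
and the Poincar\'e inequality on $S'$ now give \eqref{O1}.

Finally, \eqref{osc} and $|\tr\chib|\les r^{-1}$ show that the area radius of $S'$ is
$r'=r+O(\ep_0)$. Then \eqref{O2} follows from \eqref{pt}, Proposition \ref{first} and Theorem
M2. This proves Theorem M3.\qed

\section{Curvature in the normalized foliation (Theorem M4)}\label{secnew}
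Let $C'$ be a level set of $u'$. We need two more flux bounds for unprimed quantities.

\subsection{Fluxes of $P$ and $\Pb$}
\begin{lem}\label{PP}
We have
$\displaystyle\int_{C'}\tau^s|f|^2|\Pb|^2+\int_{C'}r^{s_0+2}\tau^{s-s_0}|P|^2\les\ep_0^2$.
\end{lem}
\begin{proof}
Consider the vector field $\tau^s|\Pb|^2e_4$. Its divergence is
\[
2\tau^s\big(\Pb\cdot(\nab_4\Pb+\tfrac12\tr\chi\,\Pb)-\omega|\Pb|^2\big).
\]
By \eqref{pair} and \eqref{E5}, its $L^1$ norm on $\M$ is at most
$C\iint r^{-2}\GG^2\les\ep_0^2$. The flux through $\Cb_v$ is nonnegative. The flux density
through $C'$ is $\frac12\tau^s|f|^2|\Pb|^2$, since $\g(e_4,e_4')=-\frac12|f|^2$. The divergence
theorem gives the first bound.

For the second, we apply $\nab_4+5/r$ to the equation for $\nab_3\alpha$. By \eqref{N4},
\eqref{extra} and \eqref{bianchi},
\begin{align*}
\|(\nab_4+\tfrac2r)\hch\|_1&\les\|\alpha\|_1+r^{-4}\tau^{-q},&
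\|(\nab_4+\tfrac3r)\Psi_2\|_1&\les r^{-1}\|(\alpha,\beta)\|_2+r^{-2}\|\Psi_2\|_1,\\
\|(\nab_4+\tfrac1r)(\eta,\zeta)\|_1&\les r^{-3},&
\|(\nab_4+\tfrac4r)\beta\|_1&\les r^{-1}\|\alpha\|_2+r^{-2}\|\beta\|_2,
\end{align*}
and $\|e_4\tr\chib\|_0\les r^{-2}$. In each of the terms $\nab\widehat\otimes\beta$,
$(\eta,\zeta)\cdot\beta$ and $\hch\cdot\Psi_2$, the coefficients of $1/r$ add up to $5$, where
$\nab$ counts for $1$ by \eqref{comm}. Using also \eqref{c34}, we get
\begin{align*}
\|\Db P\|_0&\les r^{-1}\|P\|_0+r^{-2}\|\alpha\|_2+r^{-3}\|\beta\|_2+r^{-4}\tau^{-q}\|\Psi_2\|_2\\
&\les r^{-1}\|P\|_0+r^{-3}W_0^{-1/2}F_0+r^{-4}W_0^{-1/2}\GG .
\end{align*}
Lemma \ref{evol}(2) with $N=0$ and \eqref{CS} yield
\[
[P]_2\les r^{-(s+5)/2}d+r^{-3}\int W_0^{-1/2}F_0\,du+r^{-7/2}W_0^{-1/2}b .
\]
We claim that $r^{s_0+4}\tau^{s-s_0}[P]_2^2\les b^2/v$, which suffices by Theorem M1. For the
first term this is clear. For the third it follows from
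\begin{equation}\label{s0}
r^{s_0+2}\tau^{s-s_0}\les r^4W_0 .
\end{equation}
If $s\le6$, the square of the second term is at most $Cr^{-5-s}b^2$, and $s_0=s$. If $s>6$, it
is at most $Cr^{-13}b^2\int_\tau^vt^{7-s}dt$, and
$\tau^{s-s_0}\int_\tau^vt^{7-s}dt\les r^{8-s_0}$ because $s_0<8$.
\end{proof}

\subsection{End of the proof of Theorem M4}
On a sphere $S'$ of $(u',v)$, let $\rho_0$ be one of the values taken by the old average
$\ov\rho$. By \eqref{yr} and \eqref{osc}, $|\ov\rho-\rho_0|\les\ep_0r^{-3}\tau^{-1-q}$ on $S'$.
The new $\check\rho$ is bounded in $L^p(S')$ by twice the norm of $\rho'-\rho_0$. It is therefore
enough to estimate $\Phi_j=\Psi_j'$ for $j\ne2$, and $\Phi_2=(\rho'-\rho_0,\sigma')$.

Put $\mu_j=\ep_0r^{j-5}\tau^{1-j-q}$, which dominates all the mass terms below. From
\eqref{trans}, \eqref{d3} and \eqref{df},
\begin{align}
|\Phi_j|&\les\sum_{i\ge j}r^{j-i}|\Pc_i|+\mu_j,\label{T0}\\
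|\Phi_j|+|r\nab'\Phi_j|&\les T_j:=\sum_{i\ge j}r^{j-i}\Ss_i+r^{j-3}|f||\Pb|+\mu_j .\label{T1}
\end{align}
By \eqref{W}, $r^{-1}m_{i+1}\les m_i$ and $\mu_j\les\ep_0m_j$. So \eqref{T0} and \eqref{sec1}
give \eqref{R1}.

Again by \eqref{W}, for $j\le i\le4$ we have
\[
r^{2(j-i)}W_j\les W_i,\qquad r^{2j-6}W_j\les\tau^s\ \ (j\le3),\qquad
rW_j^{1/2}\mu_j\les\ep_0r^{-1}\tau^{-1/2}.
\]
Hence \eqref{sec1}, Theorem M1 and Lemma \ref{PP} give, for $j\le3$,
\begin{equation}\label{out}
\int_{C'}W_jT_j^2\les\int b^2\frac{dv}v+\int_{C'}\tau^s|f|^2|\Pb|^2
+\ep_0^2\int\frac{dv}{r^2}\les\ep_0^2 .
\end{equation}
The incoming cones have not changed. On them,
$r^{2(j+1-i)}W_j\les W_{i-1}$ for $i>j$, $r^{2j-4}|f|^2W_j\les\tau^s$, and
$rW_j^{1/2}\mu_{j+1}\les\ep_0\tau^{-3/2}$. Thus
\[
\int_{\Cb_v}W_jT_{j+1}^2\les\int\GG^2du\les\ep_0^2 .
\]
This proves \eqref{R2}. The bound for $\Pb'=\Pb$ in \eqref{R3} is part of Theorem M1.

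It remains to treat $P'$. Apply $\nab_4'+5/r'$ to $\alpha'=\alpha+\sum_{i\ge1}\Pi_{0i}(f)\Psi_i$.
By \eqref{feq}, $(\nab_{e_4'}+i/r)\Pi_{0i}(f)=O(r^{-2})|f|^i$. By \eqref{bianchi}, for $i\ge1$,
\[
\Big|\Big(\nab_4+\frac{5-i}r\Big)\Psi_i\Big|\les r^{-1}(\Ss_{i-1}+\Ss_{i-2})+r^{-2}\Ss_i
+r^{i-4}|\ov\rho|\,\mathbf 1_{i\ge2},
\]
where $\Ss_{-1}=0$. The coefficients of $1/r$ again add up to $5$. Moreover,
$\nab_4'-\nab_4=f\cdot\nab+\frac14|f|^2\nab_3+O(r^{-3})$ and $1/r'=1/r+O(r^{-2})$. With
\eqref{d3} and $|f|^i\les r^{-i}\tau^{-q}$, this yields
\[
|P'|\les|P|+r^{-2}T_0 .
\]
Lemma \ref{PP}, \eqref{s0} and \eqref{out} give the first bound in \eqref{R3}. Theorem M4 is
proved, and with it Theorem \ref{main}.\qed

\end{document}
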